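\documentclass[a4paper,leqno,twoside]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Brd}{\operatorname{Brd}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\hK}{\widehat K}

\title{A short proof of the index-exponent theorem for Henselian
fields with local residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(K,v)$ be a Henselian field whose residue field $\hK$ is local,
and let $p\neq{\rm char}(\hK)$ be a prime. Chipchakov has found the
Brauer $p$-dimension of $K$ and all $p$-primary index-exponent pairs
over $K$. This paper gives a short proof of his theorem in full
generality. The index is bounded by adjoining radicals and counting
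the generators of a multiplicative group, with no induction on the
exponent and no structure theory of valued division algebras.
\end{abstract}

\section{\bf Introduction}

Let $E$ be a field, $\G_E$ its absolute Galois group, $\Br(E)$ its
Brauer group, and $d(E)$ the class of finite-dimensional central
division $E$-algebras. The index $\ind(\alpha)$ of $\alpha\in\Br(E)$
is the degree of its representative in $d(E)$, and the exponent
$\exp(\alpha)$ is its order. Writing $\alpha_F$ for the image of
$\alpha$ over an extension $F$ of $E$, one has (cf. \cite{P}, Sects.
13.4 and 14.4):

\medskip
(1.1) (a) $\exp(\alpha)$ divides $\ind(\alpha)$, and the two numbers
have the same prime divisors;

(b) $\ind(\alpha)\le[F\colon E]\ind(\alpha_F)$, if $F/E$ is finite.

\medskip\noindent
For a prime $p$, the Brauer $p$-dimension $\Brd_p(E)$ is the infimum
of the integers $b\ge0$ such that $\ind(\alpha)\le\exp(\alpha)^b$ for
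all $\alpha\in\Br(E)$ of $p$-power order. We put
$r_p(E)=\dim_{\mathbb F_p}H^1(\G_E,\mathbb F_p)$; this is the rank of
the Galois group of the maximal $p$-extension of $E$.

\medskip
Consider now a Henselian field $(K,v)$ with value group $v(K)$, whose
residue field $\hK$ is local, i.e. complete under a discrete
valuation with finite residue field. The $p$-primary index-exponent
pairs over $K$, for $p\neq{\rm char}(\hK)$, have been determined by
Chipchakov (\cite{Ch1}, Theorem~1.1). Our aim is to give a simpler
proof of his result, which reads as follows ($[x]$ denotes the
integral part of $x$):

\begin{theo}
\label{main}
Suppose that $(K,v)$ is Henselian, $\hK$ is a local field, and
$p\neq{\rm char}(\hK)$ is a prime with $\Brd_p(K)<\infty$ and
$\tau=\dim_{\mathbb F_p}v(K)/pv(K)>0$. Let $p^\nu$ be the number of
roots of unity of $p$-power order in $\hK$. Put $r=r_p(\hK)$,
$m=\min\{\tau,r\}$, $m'=\min\{\tau,r-1\}$, and for $n\in\mathbb N$,
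put $\nu_n=\min\{n,\nu\}$ and
\[
\mu(p,n)=
\begin{cases}
nm, & \text{if } \nu=0,\\
nm'+\nu_n\bigl(m-m'+[(\tau-m)/2]\bigr), & \text{if } \nu>0.
\end{cases}
\]
Then $\Brd_p(K)=\mu(p,1)$. Given $k,n\in\mathbb N$, the class $d(K)$
contains an algebra of index $p^k$ and exponent $p^n$ exactly when
$n\le k\le\mu(p,n)$.
\end{theo}

The difficult part is the inequality $k\le\mu(p,n)$. In \cite{Ch1} it
comes from two inductions on the exponent. The first one
(\cite{Ch1}, Theorem~4.1) builds on \cite{Ch2} and computes
$\Brd_p(K)$ for $p$-quasilocal residue fields. The second one
(\cite{Ch1}, Lemma~5.1) lowers the exponent to $p^\nu$ by an
extension of $K$, which is taken totally ramified so that the residue
field does not change. These arguments use the Jacob--Wadsworth theory
\cite{JW}, the theorems of Ostrowski--Draxl and Merkur'ev--Suslin,
Demushkin groups, and Albert's height theorem.

We keep the idea of lowering the exponent first, but we do not control
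the ramification or the residue field of the extension. We follow
only a finitely generated multiplicative group containing the entries
of our symbols. Adjoining radicals to this group does not change its
rank, and its torsion subgroup stays cyclic because it lies in a
field. This bounds the number of its generators, and these can then
be eliminated two at a time. None of the tools just listed is needed,
and no result of \cite{Ch1} or \cite{Ch2} is used.

The elimination step (Lemma \ref{elim}) adapts the usual reduction of
an alternating form. It is a prime-power analogue, for the index, of
a theorem of Becher and Hoffmann \cite{BH}: if $F$ is nonreal and
$F^*/F^{*p}$ has order $p^s$, then each element of $K_2F/pK_2F$ is a
sum of at most $s/2$ symbols. Related work of Brussel \cite{Br}
computes the tame Brauer dimension of Henselian fields of finite rank
with finite residue fields. The algebras realizing the admissible
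pairs are of the kind used in \cite{Ch1}. We check that they are
division algebras by the classical leading-term argument, which
replaces an appeal to \cite{Mo}, Theorem~1, and \cite{JW},
Example~4.3.

\medskip
Section 2 collects the standard facts we rely on. The upper bounds
are proved in Section 3, and Section 4 completes the proof of Theorem
\ref{main}. A character of $E$ means a continuous homomorphism
$\chi\colon\G_E\to\mathbb Q/\Z$, and $E_\chi$ is the fixed field of
its kernel. The unique extension of $v$ to an algebraic extension of
$K$ is again denoted by $v$. A finite extension $U/K$ is inertial, if
$\widehat U/\hK$ is separable of degree $[U\colon K]$.

\section{\bf Preliminaries}

From now on, $(K,v)$ and $p$ are as in Theorem \ref{main}. We fix
$n\in\mathbb N$ and put
\[
N=p^n,\qquad q=p^{\nu_n}.
\]
Thus $q$ is the number of $N$-th roots of unity in $\hK$, and $q=1$
if $\nu=0$. By Hensel's lemma, $K$ contains a primitive $p^\nu$-th
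root of unity $\zeta$. We also fix a unit $\pi$ of $(K,v)$ whose
residue class $\hat\pi$ is a uniformizer of $\hK$.

Let $F$ be an extension of $K$. For a character $\chi$ of $F$ and
$a\in F^*$, let $(\chi,a)\in\Br(F)$ be the class of the corresponding
cyclic algebra. The following rules hold, over $F$ as well as over
$\hK$ (cf. \cite{S}, Ch. XIV, Sects. 1 and 2):

\medskip
(2.1) (a) $(\chi,a)$ is bilinear and commutes with scalar extension.
Hence it is split by $F_\chi$, and if $N\chi=0$, by any extension in
which $a$ is an $N$-th power.

(b) The choice of $\zeta$ gives the Kummer isomorphism $\kappa$ of
$F^*/F^{*q}$ onto the group of characters killed by $q$. The symbol
$(a,b)_q=(\kappa(a),b)$ is bilinear and skew-symmetric on
$F^*/F^{*q}$, and $(a,a)_q=(-1,a)_q$.

\medskip\noindent
We need three facts about the local field $\hK$ (see \cite{N}, Ch.
II, (5.7), for the first one, and \cite{S}, Chs. XIII and XIV, for
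the others). Put $\rho=1+[\hK\colon\mathbb Q_p]$ if $\hK$ is a finite
extension of $\mathbb Q_p$, and $\rho=1$ otherwise.

\medskip
(2.2) (a) $\hK^*/\hK^{*N}\cong(\Z/N\Z)^\rho\oplus\Z/q\Z$, the last
summand being generated by the class of $\hat\zeta$.

(b) The group $X$ of characters of $\hK$ killed by $N$ is dual to
$\hK^*/\hK^{*N}$. Therefore, $r=\rho$ if $\nu=0$, $r=\rho+1$ if
$\nu>0$, and $X=\langle\theta_1\rangle\oplus\dots\oplus
\langle\theta_r\rangle$, where $\theta_1,\dots,\theta_\rho$ have
order $N$ and, in case $\nu>0$, $\theta_r$ has order $q$.

(c) An element of $\Br(\hK)$ of order $e$ is split by every finite
extension of degree divisible by $e$. If $e\mid N$, it equals
$(\chi,\hat\pi)$, for some $\chi\in X$.

\medskip\noindent
Choose $t_i\in K^*$, $i\in J$, whose values form a basis of
$v(K)/pv(K)$. Here $J=\{1,\dots,\tau\}$ if $\tau<\infty$; otherwise
$J$ is a well-ordered set beginning with $1,2,\dots$. Let $I$ be the
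inertia subgroup of $\G_K$. Ramification theory gives the following
(cf. \cite{EP}, Sects. 5.2 and 5.3):

\medskip
(2.3) (a) $\G_K/I\cong\G_{\hK}$, and inertial extensions of $K$
correspond to finite separable extensions of $\hK$.

(b) The action of $I$ on the $p$-power roots of the $t_i$ defines a
surjection $I\to\prod_{i\in J}\Z_p$, whose kernel has order prime to
$p$.

\medskip\noindent
By (2.3) (a), we may view the elements of $X$ as characters of $K$.
Likewise, inflation $H^2(\G_{\hK},\mu_N)\to H^2(\G_K,\mu_N)$, where
$\mu_N$ is the group of $N$-th roots of unity, maps the $N$-torsion
of $\Br(\hK)$ into that of $\Br(K)$. The inflation of
$(\chi,\hat a)$ is $(\chi,a)$, for $\chi\in X$ and any unit $a$. An
inertial extension $U/K$ splits the inflation of each class split by
$\widehat U$. We record two more simple facts:

\medskip
(2.4) (a) If a finite sum $\sum c_iv(t_i)$ with $c_i\in\Z[1/p]$ lies
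in $v(K)$, then all $c_i$ are integers.

(b) If $\tau<\infty$, then $K^*=AK^{*N}$, for a finitely generated
subgroup $A$ of $K^*$ of torsion-free rank at most $\rho+\tau$.

\medskip\noindent
Indeed, if (a) failed, multiplication by the least common denominator
would give a nontrivial relation in $v(K)/pv(K)$. As to (b), the
$v(t_i)$ generate $v(K)/Nv(K)$, and units with residue class $1$ are
$N$-th powers. By (2.2) (a), one may take for $A$ the group generated
by the $t_i$, the root of unity $\zeta$, and $\rho$ suitable units.

\medskip
The last preliminary is a well-known description of Brauer classes
over Henselian fields (compare \cite{W}, \cite{JW} and \cite{ASW}).
We include its proof.

\begin{lemm}
\label{dec}
Each $\alpha\in\Br(K)$ with $N\alpha=0$ is a finite sum
\[
\alpha=\beta+\sum_i(\chi_i,t_i)+\sum_{i<j}c_{ij}(t_i,t_j)_q,
\]
where $\chi_i\in X$, $c_{ij}\in\Z$, and $\beta$ is the inflation of
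an element of $\Br(\hK)$ killed by $N$.
\end{lemm}

\begin{proof}
By (2.3) (b), $H^1(I,\mu_N)$ is the free $\Z/N\Z$-module on the
Kummer classes of the $t_i$, and $H^2(I,\mu_N)$ is the free
$\Z/N\Z$-module on the degree $N$ symbols $(t_i,t_j)_N$, $i<j$. The
group $\G_{\hK}$ acts trivially on the first module, and through the
inverse of the cyclotomic character on the second. Hence the
invariants of the second module are its elements killed by $q$. They
are generated by the classes $(N/q)(t_i,t_j)_N$, that is, by the
restrictions of the $(t_i,t_j)_q$. After subtracting a sum
$\sum c_{ij}(t_i,t_j)_q$, we may therefore assume that $\alpha$ lies
in the kernel $R$ of the restriction
$H^2(\G_K,\mu_N)\to H^2(I,\mu_N)$.

The Hochschild--Serre spectral sequence (cf. \cite{NSW}, (2.4.1))
gives an exact sequence
\[
H^2(\G_{\hK},\mu_N)\xrightarrow{\ \rm inf\ }R
\xrightarrow{\ \partial\ }H^1(\G_{\hK},H^1(I,\mu_N))
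=\bigoplus_{i\in J}X.
\]
Up to sign, $(\chi,t_i)$ is the cup-product of $\chi\in X$ and the
Kummer class of $t_i$, so $\partial$ maps it to $\pm\chi$ in the
$i$-th summand. Subtracting a sum $\sum(\chi_i,t_i)$, we obtain
$\partial\alpha=0$, and the lemma follows.
\end{proof}

\section{\bf Upper bounds on Schur indices}

For an extension $F/K$ and a subgroup $V$ of $F^*/F^{*q}$, let
$(V,V)$ be the subgroup of $\Br(F)$ generated by the symbols
$(a,b)_q$ with $a,b\in V$. We use the following remark on abelian
groups:

\medskip
(3.1) If $V$ can be generated by $s$ elements, then any $j\le s$
elements of $V$ lie in $\langle x_1,\dots,x_j\rangle$, for some
system of generators $x_1,\dots,x_s$ of $V$.

\medskip\noindent
To see this, write $V$ as a quotient of $\Z^s$ and note that any $j$
vectors of $\Z^s$ lie in a direct summand of rank $j$.

\begin{lemm}
\label{elim}
Let $\nu>0$, let $F$ be an extension of $K$, and let $V$ be a
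subgroup of $F^*/F^{*q}$ which is generated by $s\ge1$ elements and
contains the classes of $-1$ and $\pi$. Then
$\ind(\alpha)\le q^{[s/2]}$, for every $\alpha\in(V,V)$.
\end{lemm}

\begin{proof}
We argue by induction on $s$, for all $F$ at once. Let $s=1$ and
$V=\langle x\rangle$. Then $(V,V)$ is generated by
$(x,x)_q=(-1,x)_q$, which is killed by $2$. If $-1$ is an even power
of $x$ in $V$, this class is an even multiple of itself, so it is
zero. Otherwise $p=2$ and $V=\{1,-1\}$. As $\pi\in V$, the field $F$
then contains a square root of $\pi$ or of $-\pi$, and so an inertial
quadratic extension of $K$. By (2.2) (c), this extension splits
$(-1,-1)_q$. Thus $(V,V)=0$ in both cases.

Let $s\ge2$. By (3.1), $V=\langle x\rangle H$, where $H$ is generated
by $s-1$ elements, contains $-1$, and contains $\pi$ as well if
$s\ge3$. Collecting the symbols that involve $x$, by means of (2.1)
(b), we get
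\[
\alpha=(y,x)_q+\alpha',\qquad y\in H,\quad\alpha'\in(H,H).
\]
By (3.1) again, $y$ is a power of a member $z$ of some system of
$s-1$ generators of $H$. Put $F'=F(\sqrt[q]{z})$ and let $V'$ be the
image of $H$ in $F'^*/F'^{*q}$. Then $[F'\colon F]\le q$, the group
$V'$ is generated by $s-2$ elements, and $\alpha_{F'}\in(V',V')$. If
$s=2$, this means that $\alpha_{F'}=0$. If $s\ge3$, the inductive
hypothesis gives $\ind(\alpha_{F'})\le q^{[s/2]-1}$. In either case,
(1.1) (b) completes the proof.
\end{proof}

\begin{prop}
\label{upper}
Let $\alpha\in\Br(K)$ and $N\alpha=0$. Then:

{\rm (a)} $\ind(\alpha)\le N^\tau$, if $\tau<\infty$;

{\rm (b)} $\ind(\alpha)\le N^\rho$, if $\nu=0$;

{\rm (c)} $\ind(\alpha)\le(N/q)^\rho\,q^{[(\rho+\tau+1)/2]}$, if
$\nu>0$ and $\tau<\infty$.
\end{prop}

\begin{proof}
Write $\alpha$ as in Lemma \ref{dec}.

(a): Local fields have separable extensions of all degrees, so
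$\hK_{\chi_1}$ lies in a separable extension of $\hK$ of degree $N$.
The corresponding inertial extension $U/K$ splits $(\chi_1,t_1)$, and
by (2.2) (c), it splits $\beta$. Every other term of $\alpha$ has
some $t_j$ with $j\ge2$ as its second entry. Hence $\alpha$ is split
by $U(\sqrt[N]{t_2},\dots,\sqrt[N]{t_\tau})$, which has degree at
most $N^\tau$ over $K$.

(b), (c): By (2.2) (c), $\beta=(\chi_0,\pi)$ with $\chi_0\in X$.
Express $\chi_0$ and the other $\chi_i$ in terms of
$\theta_1,\dots,\theta_r$. If $\nu>0$, then $\theta_r$ is killed by
$q$, so (2.1) gives
\[
\alpha=\sum_{i=1}^{\rho}(\theta_i,a_i)+\gamma,
\]
where $a_i\in K^*$ and $\gamma$ is a sum of symbols $(a,b)_q$ with
$a,b\in K^*$. If $\nu=0$, the same holds with $\gamma=0$; then
$K(\sqrt[N]{a_1},\dots,\sqrt[N]{a_\rho})$ splits $\alpha$, which
proves (b).

In case (c), take $A$ as in (2.4) (b). Since $N\theta_i=0$, we may
assume that $a_i\in A$. Choose $b_i$ with $b_i^{N/q}=a_i$, and put
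\[
F=K(b_1,\dots,b_\rho),\qquad
B=\langle A,b_1,\dots,b_\rho\rangle\subseteq F^*.
\]
The quotient $B/A$ is finite, so $B$ has torsion-free rank at most
$\rho+\tau$. The torsion subgroup of $B$ is a finite subgroup of
$F^*$, so it is cyclic. Hence $B$ is generated by $\rho+\tau+1$
elements, and so is its image $V$ in $F^*/F^{*q}$.

As $K^*=AK^{*N}$, the group $V$ contains the image of $K^*$. In
particular, it contains $-1$ and $\pi$, and $\gamma_F\in(V,V)$.
Further, $(N/q)\theta_i$ is killed by $q$, so it equals
$\kappa(w_i)$, for some $w_i\in K^*$. Over $F$ we therefore have
\[
(\theta_i,a_i)=(\theta_i,b_i^{N/q})=((N/q)\theta_i,b_i)
=(w_i,b_i)_q\in(V,V).
\]
Thus $\alpha_F\in(V,V)$, and Lemma \ref{elim} yields
$\ind(\alpha_F)\le q^{[(\rho+\tau+1)/2]}$. Since
$[F\colon K]\le(N/q)^\rho$, assertion (c) follows from (1.1) (b).
\end{proof}

\section{\bf Proof of Theorem \ref{main}}

We begin with the algebras that attain the bounds. Let $h\ge0$ be an
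integer with $m+2h\le\tau$, and define characters of $K$ by
\[
\psi_i=\theta_i\quad(1\le i\le m),\qquad
\psi_i=\kappa(t_{i+h})\quad(m<i\le m+h).
\]

\begin{lemm}
\label{lower}
The characters $\psi_i$ with $i>m$ have order $q$. If $\chi_i$ is a
multiple of $\psi_i$ and has order $n_i$, for $i=1,\dots,m+h$, then
$\alpha=\sum_i(\chi_i,t_i)$ has index $\prod_in_i$ and exponent
$\max_in_i$.
\end{lemm}

\begin{proof}
Let $U$ be the compositum of the $K_{\psi_i}$ with $i\le m$, and $L$
that of all the $K_{\psi_i}$. By (2.2) (b) and (2.3) (a), $U/K$ is
inertial, and its degree is the product of the orders of
$\psi_1,\dots,\psi_m$. The field $L$ is obtained from $U$ by
adjoining $q$-th roots of the $t_j$, $m+h<j\le m+2h$. Hence $v(L)$
includes
\[
\Gamma=v(K)+\sum_{j=m+h+1}^{m+2h}\Z\,\frac{v(t_j)}{q}.
\]
By (2.4) (a), $v(K)=v(U)$ has index $q^h$ in $\Gamma$. Since
$(v(L)\colon v(U))\le[L\colon U]\le q^h$, we get $v(L)=\Gamma$ and
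$[L\colon U]=q^h$. This proves the first assertion, and shows that
$L$ is the tensor product of the $K_{\psi_i}$ over $K$. So the tensor
product $M$ of the $K_{\chi_i}$ is a subfield of $L$.

The tensor product $D$ of the cyclic algebras representing the
$(\chi_i,t_i)$ now has the form
\[
D=\bigoplus_{0\le e_i<n_i}Mz^e,\qquad
z^e=z_1^{e_1}\cdots z_{m+h}^{e_{m+h}}.
\]
Here the $z_i$ commute, $z_i^{n_i}=t_i$, and conjugation by $z_i$
induces a $K$-automorphism of $M$, which preserves $v$ because $K$ is
Henselian. Give the monomial $cz^e$, $c\in M^*$, the weight
$v(c)+\sum_ie_iv(t_i)/n_i$. A product of monomials is a monomial, and
weights add. Monomials with different $e$ have different weights, by
(2.4) (a) and the inclusion $v(M)\subseteq\Gamma$. Thus each nonzero
element of $D$ has a unique term of least weight. When two such
elements are multiplied, the product of their least terms has smaller
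weight than any other product of terms, so it cannot cancel. Hence
$D$ has no zero-divisors, $D\in d(K)$, and $\ind(\alpha)=\prod_in_i$.

Applying this to the characters $c\chi_i$, for $c\in\Z$, we see that
$c\alpha=0$ if and only if all $c\chi_i$ vanish. Therefore,
$\exp(\alpha)=\max_in_i$.
\end{proof}

{\it We now prove Theorem \ref{main}.} If $\nu>0$, then
$\tau<\infty$: otherwise Lemma \ref{lower}, with $n=1$ and $h$
arbitrary, would give classes of exponent $p$ and unbounded index.
Put $h=[(\tau-m)/2]$ if $\nu>0$, and $h=0$ if $\nu=0$. The product of
the orders of the $\psi_i$ is $N^{m'}q^{m-m'+h}$ in the former case
and $N^m$ in the latter, so it always equals $p^{\mu(p,n)}$. Take
$\chi_1=\psi_1$, which has order $N$, and let the other $\chi_i$ run
through the multiples of the $\psi_i$. Lemma \ref{lower} then gives
classes of exponent $p^n$ and of every index $p^k$ with
$n\le k\le\mu(p,n)$.

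Conversely, let $\alpha\in\Br(K)$ have index $p^k$ and exponent
$p^n$. Then $n\le k$, by (1.1) (a). The inequality $k\le\mu(p,n)$ is
Proposition \ref{upper} (a), (b) or (c), respectively, in the three
possible cases:

\medskip
(4.1) (a) If $\tau\le\rho$, then $m=\tau$, and also $m'=\tau$ when
$\nu>0$; so $\mu(p,n)=n\tau$.

(b) If $\tau>\rho$ and $\nu=0$, then $m=\rho$ and $\mu(p,n)=n\rho$.

(c) If $\tau>\rho$ and $\nu>0$, then $m=\rho+1$, $m'=\rho$, and
\[
\mu(p,n)=n\rho+\nu_n\bigl(1+[(\tau-\rho-1)/2]\bigr)
=(n-\nu_n)\rho+\nu_n[(\rho+\tau+1)/2].
\]

\noindent
This determines the index-exponent pairs. Finally, $\nu_n\le n\nu_1$
implies $\mu(p,n)\le n\mu(p,1)$ for all $n$, whence
$\Brd_p(K)\le\mu(p,1)$. Equality holds, since $(p^{\mu(p,1)},p)$ is
an index-exponent pair over $K$. \qed

\medskip
\emph{Conclusion.} The field $\hK$ enters the proof only through the
basic facts (2.2) and the existence of separable extensions of
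prescribed degrees. The hypothesis $\Brd_p(K)<\infty$ serves only to
exclude the case where $\nu>0$ and $\tau=\infty$. The further results
of \cite{Ch1}, on other residue fields and on $p$-algebras in
characteristic $p$, are not treated here.

\end{document}
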